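\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Non-topological solutions in the SU(3) Chern-Simons model]{Non-topological solutions in the SU(3) Chern-Simons model with arbitrary vortex points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-topological solutions of the $SU(3)$ Chern-Simons system in $\R^2$ with prescribed decay rates. When all vortex points coincide, Choe, Kim and Lin found radial solutions for the rates in an explicit region $S_N$. We prove existence for every configuration of vortex points and all rates in $S_N$ outside a locally finite union of algebraic curves, which depends only on the vortex numbers. We also construct solutions which blow up at infinity along the sides of $S_N$. This removes the non-degeneracy assumption from a theorem of Kuo, Lee and Lin, and covers bubbling solutions of type II as well as type I.
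\end{abstract}
\maketitle

\section{Introduction}

Self-dual vortices of the Abelian Chern-Simons-Higgs model \cite{HKP,JW} are described by the equation
\begin{equation}\label{ab}
\Delta v+e^v(1-e^v)=4\pi\sum_{j=1}^{N_1}\delta_{p_j}\quad\text{in }\R^2,
\end{equation}
where the vortex points $p_j$ may coincide. A non-topological solution of flux $4\pi\gamma$ satisfies
\begin{equation}\label{abinf}
v(x)=-2(\gamma-N_1)\ln|x|+O(1)\quad\text{as }|x|\to\infty .
\end{equation}
It is called non-degenerate if $\Delta+e^v(1-2e^v)$ has no nonzero bounded kernel element. After the work of Chae and Imanuvilov \cite{CI} and of Chan, Fu and Lin \cite{CFL}, existence was settled outside the finite set
\[
\cE=\Big\{\frac{2N_1k}{k-1}\ \Big|\ k=2,\dots,N_1\Big\}.
\]

\medskip\noindent\textbf{Theorem A.} \cite{CKL} \emph{If $\gamma>2N_1+2$ and $\gamma\notin\cE$, then \eqref{ab}--\eqref{abinf} has a solution for any vortex points.}\medskip

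For the gauge group $SU(3)$ (see \cite{D,Y}), equation \eqref{ab} is replaced by the system
\begin{equation}\label{cs}
\left\{\begin{array}{l}
\Delta v_1+2F_1-F_2=4\pi\sum_{j=1}^{N_1}\delta_{p_j},\\[2pt]
\Delta v_2+2F_2-F_1=4\pi\sum_{j=1}^{N_2}\delta_{q_j}
\end{array}\right.\quad\text{in }\R^2,
\end{equation}
where $F_1=e^{v_1}(1-2e^{v_1}+e^{v_2})$ and $F_2=e^{v_2}(1-2e^{v_2}+e^{v_1})$. Topological solutions exist for all vortex points by \cite{Y}. The basic question on non-topological solutions is the following.

\medskip\noindent\textbf{Question.} \emph{For which $\beta=(\beta_1,\beta_2)\in(1,\infty)^2$ does \eqref{cs} have a solution with}
\begin{equation}\label{inf}
v_i(x)=-2\beta_i\ln|x|+O(1)\quad\text{as }|x|\to\infty,\quad i=1,2\,?
\end{equation}

Write $N=(N_1,N_2)$, and let $S_N$ be the set of $\beta\in(1,\infty)^2$ such that
\begin{gather*}
-2N_1-N_2-3<\beta_2-\beta_1<N_1+2N_2+3,\\
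2\beta_1+\beta_2>N_1+2N_2+6,\qquad \beta_1+2\beta_2>2N_1+N_2+6 .
\end{gather*}
Two sides of $S_N$ are
\begin{equation}\label{sides}
\begin{aligned}
\ell_1&=\big\{(\tfrac\gamma2-N_1-N_2-1,\ \tfrac\gamma2+N_2+2)\ \big|\ \gamma>2N_1+2N_2+4\big\},\\
\ell_2&=\big\{(N_1+N_2+3-\tfrac\gamma2,\ \gamma-N_1)\ \big|\ 2N_1+2<\gamma<2N_1+2N_2+4\big\}.
\end{aligned}
\end{equation}
The other two are obtained by exchanging the components.

\medskip\noindent\textbf{Theorem B.} \cite{CKL2,CKL3} \emph{Suppose that all vortex points are at the origin. Then \eqref{cs}--\eqref{inf} has a radial solution for each $\beta\in S_N$. Each point of $\ell_1\cup\ell_2$ is a limit of decay rates of radial solutions with $v_2\to-\infty$ locally uniformly.}\medskip

The bubbling solutions along $\ell_1$ and $\ell_2$ are said to be of type I and type II, respectively; see \cite{CL} for other systems of rank two. For general vortex points, the results known to us are perturbative. Ao, Lin and Wei \cite{ALW} obtained solutions with $\beta$ near the corner $(N_2+2,N_1+2)$, under conditions on the vortices. Kuo, Lee and Lin proved the following.

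\medskip\noindent\textbf{Theorem C.} \cite{KLL} \emph{Let $\beta\in\ell_1$ correspond to $\gamma$, and assume that \eqref{ab}--\eqref{abinf} has a non-degenerate solution $v$. Then \eqref{cs} has non-topological solutions whose decay rates tend to $\beta$, with $v_1\to v-\ln2$ and $v_2\to-\infty$ locally uniformly.}\medskip

In \cite{KLL} this assumption is verified for $N_1=1$, and type II solutions are deferred to a sequel. Theorem C was intended there as the first step of a program to answer the Question in $S_N$ by degree theory. Our main result carries out this program outside a set of curves.

\begin{theorem}\label{T1}
Let $N\neq(0,0)$. There is a relatively closed set $\Gamma_N\subset(1,\infty)^2$, depending only on $N$, with the following properties.

(i) Each bounded part of $\Gamma_N$ lies in the zero set of a nonzero polynomial with integer coefficients.

(ii) For every configuration of vortex points and every $\beta\in S_N\setminus\Gamma_N$, the problem \eqref{cs}--\eqref{inf} has a solution.
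\end{theorem}

Thus existence holds on an open dense subset of $S_N$ of full measure. It holds, for example, whenever $\beta\in S_N$ has algebraically independent coordinates. The case $N=(0,0)$ is contained in Theorem B.

Our second result concerns the sides of $S_N$. It assumes $N_1\ge1$. This is implicit in Theorem C, since for $N_1=0$ translations make every solution of \eqref{ab} degenerate.

\begin{theorem}\label{T2}
Let $N_1\ge1$, let the vortex points be arbitrary, and let $\beta\in\ell_1\cup\ell_2$ correspond to $\gamma$ by \eqref{sides}. Then \eqref{cs} has non-topological solutions $(v_1^n,v_2^n)$ with decay rates $\beta^n\to\beta$ and $\sup_{\R^2}v_2^n\to-\infty$. Moreover:

(i) If $\gamma\notin\cE$, they can be chosen so that $v_1^n-v\to-\ln2$ locally uniformly for some solution $v$ of \eqref{ab}--\eqref{abinf}, and
\[
\int_{\R^2}2e^{v_1^n}(1-2e^{v_1^n})\,dx\to
\begin{cases}4\pi\gamma&\text{if }\beta\in\ell_1,\\ 4\pi(2N_1+2N_2+4)&\text{if }\beta\in\ell_2.\end{cases}
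\]

(ii) For any $\gamma$, the conclusion of (i) holds with $v$ any prescribed non-degenerate solution of \eqref{ab}--\eqref{abinf}.
\end{theorem}

Part (ii) contains Theorem C. Part (i) omits at most $N_1-1$ points, and it omits no point of $\ell_1$ if $N_1\le N_2+2$.

We do not decide existence for $\beta\in S_N\cap\Gamma_N$, and we do not identify the limit of $v_1^n$ in general when $\gamma\in\cE$. To our knowledge, existence for $\gamma\in\cE$ is open even for \eqref{ab}.

To prove Theorem \ref{T1} we collapse the vortex points and follow the degree, as was done for \eqref{ab} in \cite{CKL} and for a skew-symmetric system in \cite{HL}. The difficulty is compactness. The $F_i$ change sign, the masses of Chern-Simons bubbles are not quantized, and bubbles may form nested clusters. In the scalar case the clusters are regular polygons (see \cite{CKL,LZ}), but for \eqref{cs} we do not try to classify them. Instead we pass to a logarithmic limit, in the manner of tropical geometry. A noncompact sequence then becomes a finite weighted tree, which we call a skeleton. Each skeleton carries a vector $I\ne0$ such that $\langle I,d\beta\rangle=0$ along all its deformations, and this confines $\beta$ to curves.

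The selection of bubbling centers, the local Pohozaev identities and the appearance of the Weyl group are adapted from the analysis of Toda systems in \cite{LWZ,LWYZ}. For Theorem \ref{T2} we use the idea of \cite{KLL} of scaling the components differently, with a degree argument in place of the linear theory.

In Section 2 we define skeletons and the set $\Gamma_N$. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Section 5 contains the blow up analysis, and Section 6 the basic estimates on which it rests.

\section{Skeletons and the critical set}

Inequalities between vectors are componentwise, and $\one=(1,1)$. Put
\[
K=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad \langle\xi,\eta\rangle=\xi\cdot K^{-1}\eta,\qquad Q(\xi)=\langle\xi,\xi\rangle .
\]
Note that $K\one=\one$ and that $K^{-1}$ has positive entries. For $v=(v_1,v_2)$ let
\[
F=(F_1,F_2),\qquad U=e^{v_1}+e^{v_2},\qquad D=e^{2v_1}+e^{2v_2}-e^{v_1+v_2}.
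\]
Then $F_1+F_2=U-2D$ and $U^2/4\le D\le U^2$. We also write
\[
\ms(f)=\frac1{4\pi}\int_{\R^2}f,\qquad Gf(x)=-\frac1{2\pi}\int_{\R^2}\ln|x-y|f(y)\,dy,
\]
and $h=\big(2\sum_j\ln|x-p_j|,\ 2\sum_j\ln|x-q_j|\big)$. By Liouville's theorem, a solution of \eqref{cs}--\eqref{inf} satisfies
\begin{equation}\label{green}
v=h+c+KGF\ \text{ for some }c\in\R^2,\qquad \ms(F)=m:=K^{-1}(N+\beta).
\end{equation}
For radial solutions we allow real $N\ge0$, with $h=2N\ln|x|$.

\subsection{Skeletons}
In a finite rooted tree, $*$ denotes the root and $a^+$ the parent of $a$. We write $b\preceq a$ if $b$ is $a$ or one of its descendants.

\begin{definition}\label{skel}
Consider a finite rooted tree with a marked leaf $o$. To each vertex $a$ attach a height $t_a\ge0$ and vectors $H_a,\mu_a\in\R^2$. Leaves have height $0$, and $l_a:=t_{a^+}-t_a>0$ for $a\ne*$. The path from $o$ to $*$ is called the trunk. Set $N_a=N$ on the trunk and $N_a=0$ elsewhere, and put
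\[
m_a=\sum_{b\preceq a}\mu_b,\qquad \sigma_a=\one+N_a-Km_a,\qquad \kappa_a=Q(\sigma_a)-Q(\one).
\]
These data form an \emph{$(N,\beta)$-skeleton} if the following hold.
\begin{itemize}
\item[(S1)] $H_{a^+}-H_a=2l_a\sigma_a$ for $a\neq*$, and $\sigma_*=\one-\beta$.
\item[(S2)] $H_a\le0$ and $H_{a,i}\,\mu_{a,i}=0$ for all $a$ and $i=1,2$.
\item[(S3)] $\kappa_a=\sum_{b^+=a}\kappa_b$ if $a$ is not a leaf, and $\kappa_a\ge0$ for every leaf $a\ne o$.
\item[(S4)] If $a\ne o$, then $\mu_a\ge0$ unless $a$ is a leaf with $\kappa_a>0$. Moreover, $\mu_a\ne0$ for some $a\ne o$.
\end{itemize}
\end{definition}

The leaf $o$ represents the vortex points. The height is a logarithmic length scale, $\mu$ is the flux, and $H$ is the limit of $v+2\ln(\text{scale})$. Condition (S3) is the Pohozaev identity.

\begin{theorem}\label{comp}
There is an absolute constant $C_0$ with the following property. Let $v^n$ solve \eqref{cs}--\eqref{inf} with $\beta^n\to\beta\in(1,\infty)^2$, and let $0<\delta<\min\{\frac12,\beta_1-1,\beta_2-1\}$.

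(i) Suppose that $N$ is fixed and that the vortex points stay in a bounded set. Then either a subsequence satisfies
\begin{equation}\label{tight}
v^n\le0,\qquad U^n\le C(1+|x|)^{-2-2\delta},\qquad |c^n|\le C,
\end{equation}
or there is an $(N,\beta)$-skeleton with at most $C_0|\beta|^2$ vertices. If $v^n_1\equiv v^n_2$, then all $H_a,\mu_a$ in this skeleton are multiples of $\one$, and all $\mu_a\ge0$.

(ii) Suppose that the $v^n$ are radial, with real $N^n\to N\ge0$, and that $\beta\in S_N$. Then a subsequence satisfies \eqref{tight}.
\end{theorem}

The proof is postponed to Section 5. Part (ii) is a version of the a priori estimate of \cite{CKL2}.

\subsection{The critical set}
We define $\Gamma_N$ as the closure in $(1,\infty)^2$ of the set of $\beta$ for which there is an $(N,\beta)$-skeleton with at most $C_0|\beta|^2$ vertices.

\begin{proposition}\label{thin}
If $N\ne(0,0)$, then $\Gamma_N$ has property (i) of Theorem \ref{T1}.
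\end{proposition}

\begin{proof}
Given a skeleton, put $I=H_*-2t_*\sigma_*$. For any vectors $\xi_a$, with $\Xi_a=\sum_{b\preceq a}\xi_b$, summation by parts and (S1) give
\begin{equation}\label{parts}
\sum_aH_a\cdot\xi_a=H_*\cdot\Xi_*-2\sum_{a\ne*}l_a\,\sigma_a\cdot\Xi_a,\qquad
\sum_{a\neq*}l_a\Xi_a=t_*\Xi_*-\sum_at_a\xi_a .
\end{equation}
By (S3), $\kappa_a$ is the sum of $\kappa_b$ over the leaves $b\preceq a$. Since leaves have height zero, $\sum_{a\ne*}l_a\kappa_a=t_*\kappa_*$.

\emph{Step 1. We claim that $I\ne0$.} From $\kappa_a=\langle\sigma_a-\one,\sigma_a+\one\rangle$ we get
\[
\sigma_a\cdot m_a=\langle N_a,\sigma_a+\one\rangle-\kappa_a-\one\cdot m_a .
\]
Multiply by $l_a$ and sum. Along the trunk, $2\sum l_a\sigma_a=H_*-H_o$ and $\sum l_a=t_*$. Hence
\[
\sum_{a\ne*}l_a\,\sigma_a\cdot m_a=t_*\,\sigma_*\cdot m_*+\tfrac12\langle N,I-H_o\rangle+\sum_at_a\,\one\cdot\mu_a .
\]
Insert this in \eqref{parts} with $\xi_a=\mu_a$. The left side vanishes by (S2), and $Km_*=N+\beta$, so
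\[
\langle I,\beta\rangle=2\sum_at_a\,\one\cdot\mu_a-\langle N,H_o\rangle .
\]
Both $\sum t_a\one\cdot\mu_a$ and $-\langle N,H_o\rangle$ are nonnegative, by (S4) and (S2).

Suppose that $I=0$. Since $K^{-1}N>0$, we get $H_o=0$. Then $\sum l_a\sigma_a=t_*\sigma_*$ along the trunk, so $\sigma_*$ is a convex combination of these $\sigma_a$ with positive weights. By (S3), each of them has $Q(\sigma_a)\le Q(\sigma_*)$. Strict convexity of $Q$ gives $\sigma_o=\sigma_*$. Thus $\kappa_o=\kappa_*$, and all other leaves have $\kappa=0$. By (S4), $\mu_a\ge0$ for all $a\neq o$. But $\sigma_o=\sigma_*$ also gives $\sum_{a\ne o}\mu_a=0$, which contradicts (S4).

\emph{Step 2. We claim that $\langle I,d\beta\rangle=0$.} Fix a marked tree and the set of pairs $(a,i)$ with $H_{a,i}=0$. The corresponding data $(t,H,\mu,\beta)$ form a semialgebraic set defined over $\mathbb Q$. It is a finite union of smooth manifolds \cite{BCR}.

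On each of these manifolds, for every $(a,i)$ either $H_{a,i}\equiv0$ or $\mu_{a,i}\equiv0$. Hence $\sum H_a\cdot d\mu_a=0$. Also $d\kappa_a=-2\sigma_a\cdot dm_a$, and $d\kappa$ is additive as in (S3). Now \eqref{parts} with $\xi_a=d\mu_a$ yields
\[
0=H_*\cdot dm_*+\sum_{a\ne*}l_a\,d\kappa_a=H_*\cdot dm_*+t_*\,d\kappa_*=I\cdot dm_*=\langle I,d\beta\rangle .
\]

\emph{Step 3.} By Steps 1 and 2, the projection to $\beta$ has rank at most one on each manifold. By Sard's theorem, the image of our semialgebraic set has measure zero. By the Tarski-Seidenberg theorem \cite{BCR}, this image is described by sign conditions on finitely many nonzero polynomials with integer coefficients. A point of the image at which none of them vanishes would be an interior point. So the image lies in the zero set of their product. Only finitely many trees occur for bounded $\beta$, and the proposition follows.
\end{proof}

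In the scalar case the skeletons can be listed. This recovers the exceptional values in Theorem A.

\begin{lemma}\label{scalar}
Let $N=N_1\one$ with $N_1\ge1$, and let $\beta=(\gamma-N_1)\one$. Suppose that in some $(N,\beta)$-skeleton all $H_a,\mu_a$ are multiples of $\one$ and all $\mu_a\ge0$. Then $\gamma\in\cE\cup\{2N_1+2\}$.
\end{lemma}

\begin{proof}
We identify multiples of $\one$ with scalars. Then $m_*=\gamma$ and $\kappa_a=2(\sigma_a^2-1)$. Off the trunk, $\kappa_a=2m_a(m_a-2)$.

Let $a$ be on the trunk. A \emph{branch} at $a$ is the subtree below a child of $a$ which is off the trunk. Consider a branch of total mass $M>0$, whose leaves have masses $M_j$. Then $\sum M_j\le M$, and $M(M-2)=\sum M_j(M_j-2)$ with nonnegative terms. So $M\ge2$, and there are two cases.
\begin{itemize}
\item If $M>2$, then $M(M-2)\le M(\max_jM_j-2)$, so one leaf carries all the mass. By (S1) and (S2), $H_a=2(1-M)t_a<-2t_a$.
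\item If $M=2$, then $H=0$ at some vertex of the branch, and $\sigma\ge-1$ on the branch. Hence $H_a\ge-2t_a$.
\end{itemize}

Let $a'$ be the child of $a$ on the trunk, and put $\Theta=m_a-m_{a'}$. By (S3),
\begin{equation}\label{jump}
\Theta^2-2\sigma_{a'}\Theta=\sum_{\text{branches at }a}M(M-2).
\end{equation}
If $\Theta>0$, the right side is less than $\Theta^2$, so $\sigma_{a'}>0$.

Take the lowest $a$ with $\Theta>0$, which exists by (S4). Then $\sigma_o=\sigma_{a'}>0$, so $H_o<H_a\le0$. Hence $\mu_o=0$ and $\sigma_{a'}=N_1+1$. If no branch at $a$ has $M>2$, then \eqref{jump} gives $\Theta=2N_1+2$. Otherwise $H_a<-2t_a$. Then $\mu_a=0$, and the branches of positive mass, say $k$ of them, all have the same mass $M>2$. Now \eqref{jump} reads $(k-1)M=2N_1$, so $\Theta=kM\in\cE$.

In both cases $\sigma_a<0$. Therefore $\Theta=0$ at all higher vertices of the trunk, and $\gamma$ is the value of $\Theta$ just found.
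\end{proof}

\section{Proof of Theorem \ref{T1}: Existence of solutions}

\subsection{The fixed point problem}
Fix $\delta\in(0,\frac12)$, smaller than $\beta_i-1$ for all the rates that occur below. Let $X$ be the Banach space of $f\in C(\R^2\setminus\{0\})$ such that $|x|^2(|x|^\delta+|x|^{-\delta})f(x)$ tends to zero at $0$ and at $\infty$. Its norm is the supremum of the modulus of this function. Splitting the integral $Gf$ in the usual way gives, uniformly on bounded subsets of $X$,
\begin{equation}\label{G}
\begin{gathered}
Gf=-2\ms(f)\ln^+|x|+O(1),\qquad |x||\nabla Gf|=O(1),\\
Gf(x)\to Gf(0)\ \ (x\to0),\qquad Gf(x)+2\ms(f)\ln|x|\to0\ \ (|x|\to\infty).
\end{gathered}
\end{equation}
Consider a family which is equicontinuous on compact subsets of $\R^2\setminus\{0\}$ and satisfies
\begin{equation}\label{env}
|x|^2|f(x)|\le C\min\{|x|,|x|^{-1}\}^{2\delta}.
\end{equation}
Such a family is precompact in $X$. On it, locally uniform convergence implies convergence in $X$.

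Fix a radial $\omega\in X$ with $\ms(\omega)=1$, and let $Y=\{g\in X\mid\ms(g)=0\}\times\R$. For $(g,c)\in Y^2$ put $v=h+c+KG(g+m\omega)$ and
\[
T(g,c)=\big(F(v)-\ms(F(v))\,\omega,\ \ c+\ms(F(v))-m\big).
\]
By \eqref{G}, $|F_i(v)|\le C(1+|x|)^{-2\beta_i}$ on bounded sets. So $T$ is compact and continuous, jointly with its parameters. By \eqref{green}, its fixed points are exactly the solutions of \eqref{cs}--\eqref{inf}. Solutions satisfying \eqref{tight} form a bounded subset of $Y^2$.

Similarly, for $(g,c)\in Y$ put $v=h_1+c+G(g+\gamma\omega)$, $\phi=e^v(1-e^v)$ and
\begin{equation}\label{Tg}
T_\gamma(g,c)=\big(\phi-\ms(\phi)\,\omega,\ \ c+\ms(\phi)-\gamma\big).
\end{equation}
The fixed points of $T_\gamma$ are the solutions of \eqref{ab}--\eqref{abinf}. This map is the restriction of $T$ to the diagonal when $N_2=N_1$, $q_j=p_j$ and $\beta=(\gamma-N_1)\one$. If $(\dot g,\dot c)\neq0$ lies in the kernel of $\mathrm{Id}-DT_\gamma$ at a solution, then $\dot c+G\dot g$ is a nonzero bounded solution of the linearized equation. Hence non-degenerate solutions have index $\pm1$.

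\subsection{Parity of the degree}
By the degree of a compact map $T$ we mean the Leray-Schauder degree of $\mathrm{Id}-T$ at $0$. We use two known facts.

(a) Let a compact map on a ball centered at $0$ have no fixed point on the boundary, and let it commute with a linear isometric involution. Then its degree has the same parity as the degree of its restriction to the fixed subspace of the involution. This is the classical congruence for $\mathbb Z_2$-equivariant maps; see \cite{IV}.

(b) For $N_1=0$ and $\gamma>2$, the problem \eqref{ab}--\eqref{abinf} has exactly one radial solution. Its linearized equation has no nonzero bounded radial solution. See \cite{CFL}, and also \cite[Section 2.3]{LZ}.

\begin{proposition}\label{odd}
(i) If $N\neq(0,0)$ and $\beta\in S_N\setminus\Gamma_N$, then $T$ has odd degree on large balls.

(ii) If $N_1\ge1$, $\gamma>2N_1+2$ and $\gamma\notin\cE$, then $T_\gamma$ has odd degree on large balls.
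\end{proposition}

\begin{proof}
\emph{Step 1.} Replace the vortex points by $sp_j$ and $sq_j$, where $0\le s\le1$. By Theorem \ref{comp}(i), the fixed points of $T$ stay bounded. So we may assume that all vortex points are at the origin. Then $T$ commutes with rotations.

\emph{Step 2.} Let $\mathsf A_j$ be the average over the rotations by multiples of $2\pi/2^j$, and let $\mathsf A_\infty$ be the average over all rotations. The rotation by $2\pi/2^{j+1}$ is an involution on the range of $\mathsf A_j$. By (a), the degree of $T$ on that range has a parity independent of $j$.

Now $\mathsf A_j\to\mathsf A_\infty$ uniformly on compact sets, and $\|z-Tz\|$ has a positive lower bound on the boundary of our ball. So for large $j$, the map $T=\mathsf A_jT$ on the range of $\mathsf A_j$ has the same degree as $\mathsf A_\infty T$. By the reduction property, this is the degree of $T$ on radial functions.

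\emph{Step 3.} The set $\{(N,\beta)\mid N\ge0,\ \beta\in S_N\}$ is convex. By Theorem \ref{comp}(ii), we can deform the radial problem along a segment to $N=0$, $\beta=(3,3)$. There $T$ commutes with the exchange of the components. By (a), its degree has the parity of the radial degree of $T_3$ with $N_1=0$. That degree is $\pm1$ by (b). This proves (i).

For (ii), repeat the argument on the diagonal. In Step 1 use Lemma \ref{scalar}, and in Step 3 note that $(\gamma-N_1)\one\in S_{N_1\one}$.
\end{proof}

Theorem \ref{T1} follows from Propositions \ref{thin} and \ref{odd}(i). \hfill$\square$

\section{Proof of Theorem \ref{T2}: Bubbling solutions}

Put
\[
\lambda_1=N_2+1+\tfrac\gamma2,\qquad \lambda_2=N_1+N_2+2-\tfrac\gamma2,\qquad \lambda_0=\lambda_1-\lambda_2=\gamma-N_1-1 .
\]
Then $\lambda_0,\lambda_1>0$, while $\lambda_2<0$ on $\ell_1$ and $\lambda_2>0$ on $\ell_2$. Take $\delta<\frac12\min\{1,\lambda_0,\lambda_1,|\lambda_2|\}$, and write $G_0f=Gf-Gf(0)$.

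\begin{lemma}\label{liou}
Let $\lambda>\delta$ with $\lambda\notin\mathbb Z$. The map $f\mapsto|y|^{2\lambda-2}e^{2G_0f}$ has the fixed point
\[
f^\lambda(y)=|y|^{2\lambda-2}\Big(1+\frac{|y|^{2\lambda}}{4\lambda^2}\Big)^{-2},\qquad \ms(f^\lambda)=\lambda ,
\]
and $1$ is not an eigenvalue of its derivative there.
\end{lemma}

\begin{proof}
The first assertion is a direct computation. An eigenvector $\dot f$ gives a continuous function $\psi=G_0\dot f$ of at most logarithmic growth, with $\psi(0)=0$ and $\Delta\psi+2f^\lambda\psi=0$. Put $z=|y|^{2\lambda}/(4\lambda^2)$. The $j$-th Fourier coefficient of $\psi$ is bounded at $0$, so it is a multiple of
\[
|y|^j\,\frac{(j+\lambda)+(j-\lambda)z}{1+z}.
\]
For $j\ge1$ this function grows like $|y|^j$, and for $j=0$ it does not vanish at $0$. Hence $\psi=0$ and $\dot f=0$.
\end{proof}

\begin{proposition}\label{glue}
Let $\cO\subset Y$ be a bounded open set on which the degree of $T_\gamma$ is defined and nonzero. Then the conclusions of Theorem \ref{T2}(i) hold, with $v$ given by a fixed point in $\cO$.
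\end{proposition}

\begin{proof}
We first assume that $\gamma/2\notin\mathbb Z$, so that $\lambda_1,\lambda_2\notin\mathbb Z$.

\emph{Step 1. The scaled problem.} The unknowns are $(g,c)\in\overline\cO$ and $(f_1,f_2)$ in a small closed ball $\mathcal U\subset X^2$ around $(f^{\lambda_1},f^{\lambda_2})$. Put $f_0=\frac12(g+\gamma\omega)$ and $\lambda=\ms(f_1)-\lambda_0$, so that $\lambda$ is close to $\lambda_2$. For small $\e>0$ define $\eta$ by
\begin{equation}\label{eta}
2\lambda\ln\eta=2\ms(f_1)\ln\e+c-\ln2+Gf_1(0).
\end{equation}
Let $\chi$ be a smooth cut-off function, equal to $1$ on $B_1$ and to $0$ outside $B_2$. This is the setting for $\ell_2$. There $0<\lambda<\ms(f_1)$, and $\eta/\e\to0$ uniformly as $\e\to0$. For $\ell_1$ we take $\chi\equiv1$, and omit $f_2$, $\eta$ and every term which contains them. Set
\begin{align*}
v_1(x)&=h_1(x)+c-\ln2+2Gf_0(x)-G_0f_1(\e x)+2G_0f_2(\eta x),\\
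v_2(x)&=h_2(x)+2\lambda_1\ln\e-Gf_0(x)+2G_0f_1(\e x)-G_0f_2(\eta x).
\end{align*}
With $F=F(v_1,v_2)$, define
\begin{gather*}
\phi(x)=2\chi(\e x)F_1(x),\qquad \tilde f_1(y)=\e^{-2}F_2(y/\e),\\
\tilde f_2(y)=\eta^{-2}\big(1-\chi(\e y/\eta)\big)F_1(y/\eta),\\
\Phi_\e(g,c,f_1,f_2)=\big(\phi-\ms(\phi)\omega,\ c+\ms(\phi)-\gamma,\ \tilde f_1,\ \tilde f_2\big).
\end{gather*}
At a fixed point of $\Phi_\e$ we have $F_1=f_0+\eta^2f_2(\eta x)$ and $F_2=\e^2f_1(\e x)$. So $(v_1,v_2)$ solves \eqref{cs}.

\emph{Step 2. Uniform bounds.} Let $s=\ln|x|$, $\tau=-\ln\e$ and $\tau'=-\ln\eta$. By \eqref{G}, we have $v_i+2s\le w_i(s)+C$, where
\begin{align*}
w_1&=2s+2(N_1-\gamma)s_++2\ms(f_1)(s-\tau)_+-4\ms(f_2)(s-\tau')_+,\\
w_2&=2s-2\lambda_1\tau+(2N_2+\gamma)s_+-4\ms(f_1)(s-\tau)_++2\ms(f_2)(s-\tau')_+ .
\end{align*}
Here $w_1(0)=w_2(\tau)=0$, and $w_1(\tau')=O(1)$ by \eqref{eta}. At the center of $\mathcal U$, the successive values of $\frac12(w_1',w_2')$ are
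\begin{equation}\label{slopes}
(1,1),\qquad(-\lambda_0,\lambda_1),\qquad(\lambda_2,-\lambda_1),\qquad(-\lambda_2,-\lambda_0).
\end{equation}
The last one is absent for $\ell_1$. Shrinking $\mathcal U$, we obtain
\begin{itemize}
\item $w_2\le C-2\delta|s-\tau|$ everywhere;
\item $w_1\le C-2\delta|s|$ where $\chi(\e x)\ne0$;
\item $w_1\le C-2\delta|s-\tau'|$ where $\chi(\e x)\neq1$.
\end{itemize}
We also get $v_1\le C$ and $v_2\le2\ln\e+C$ in $\R^2$. Hence $|F_i|\le Ce^{v_i}$, and $\phi,\tilde f_1,\tilde f_2$ satisfy \eqref{env} uniformly. They are locally equicontinuous by \eqref{G}. So $\Phi_\e$ is compact and continuous.

\emph{Step 3. The limit $\e\to0$.} By \eqref{G} and \eqref{eta},
\begin{align*}
v_1(x)&=h_1(x)+c-\ln2+G(g+\gamma\omega)(x)+o(1),\\
v_2(y/\e)-2\ln\e&=(2\lambda_1-2)\ln|y|+2G_0f_1(y)+o(1),\\
v_1(y/\eta)-2\ln\eta&=(2\lambda-2)\ln|y|+2G_0f_2(y)+o(1).
\end{align*}
These expansions are uniform on $\overline\cO\times\mathcal U$, and locally uniform in $x\in\R^2$ and $y\ne0$. Together with Step 2, they show that $\Phi_\e$ converges uniformly to
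\[
\Phi_0=\big(T_\gamma(g,c),\ |y|^{2\lambda_1-2}e^{2G_0f_1},\ |y|^{2\lambda-2}e^{2G_0f_2}\big).
\]
The last two components depend only on $(f_1,f_2)$, and their derivative is triangular. By Lemma \ref{liou}, if $\mathcal U$ is small then its center is their only fixed point, with index $\pm1$. So $\Phi_0$ has nonzero degree on $\cO\times\mathcal U$. Hence $\Phi_\e$ has a fixed point there for all small $\e$.

Along a sequence $\e\to0$, these fixed points converge to a fixed point of $\Phi_0$. This gives the convergence of $v_1$, and Step 2 gives $\sup v_2\to-\infty$. The vector $\one-\beta^\e$ is the final value of $\frac12(w_1',w_2')$, so $\beta^\e\to\beta$ by \eqref{slopes} and \eqref{sides}. Finally $\int e^{v_1+v_2}\to0$, and therefore
\[
\int_{\R^2}2e^{v_1}(1-2e^{v_1})=4\pi\gamma+8\pi\ms(f_2)+o(1).
\]
This gives the stated limits of the mass.

\emph{Step 4. The case $\gamma/2\in\mathbb Z$.} Choose $\gamma_k\to\gamma$ with $\gamma_k/2\notin\mathbb Z$. For large $k$, the map $T_{\gamma_k}$ has the same degree on $\cO$ as $T_\gamma$, so Steps 1--3 apply to $\gamma_k$. By compactness, the resulting fixed points of $T_{\gamma_k}$ subconverge to a fixed point of $T_\gamma$ in $\cO$. A diagonal sequence has the required properties.
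\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} For (i), take a large ball for $\cO$ and use Proposition \ref{odd}(ii). For (ii), take a small ball around the non-degenerate solution. It remains to prove the first assertion when $\gamma\in\cE$. Apply (i) to values $\gamma_k\to\gamma$ outside $\cE$, and take a diagonal sequence. \hfill$\square$

\section{Blow up analysis at infinity}

In this section we prove Theorem \ref{comp}. We pass to subsequences freely and often omit the index $n$. Let $R=R(v^n)$ be the radius defined in Lemma \ref{tail}. By that lemma, \eqref{tight} holds if $R$ stays bounded.

\subsection{Proof of Theorem \ref{comp}(i)}
We assume that $R\to\infty$, and put $\Lambda=\ln R$.

\emph{Step 1. Selection of centers.} Let $A$ be the set of $x$ with $\int_{B_{|x|/2}(x)}U\ge\e_0$, where $\e_0$ is from Lemma \ref{means}. Then $A\subset B_{2R}$. For $x\in A$, define $\varrho(x)\le|x|/2$ by $\int_{B_{\varrho(x)}(x)}U=\e_0$. Since $U\le2$, the function $\varrho$ has a positive lower bound.

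Choose points $x_1,x_2,\dots$ of $A$ whose discs $B_{\varrho(x_j)}(x_j)$ are disjoint. At each step, take $\varrho(x_j)$ at most twice the infimum of $\varrho$ over the points still available. By Lemma \ref{poho}, this process stops after a bounded number $L$ of steps. Each $x\in A$ is then within distance $3\varrho(x)$ of some $x_j$. Put $x_0=0$ and $d(x)=\min_{0\le j\le L}|x-x_j|$. Apply Lemma \ref{means}(i) with radius $\varrho(x)$ if $x\in A$, and with radius $|x|/2$ otherwise. This gives
\begin{equation}\label{sel}
U(x)\le C(1+d(x))^{-2}.
\end{equation}

\emph{Step 2. The tree.} We may assume that $L$ is constant and that the limits
\[
d_{jk}=\lim_n\Lambda^{-1}\ln(1+|x_j-x_k|)\in[0,1]
\]
exist. They satisfy the ultrametric inequality. Glue the segments $\{j\}\times[0,2]$ by identifying $(j,t)$ with $(k,t)$ for $t\ge d_{jk}$. We get a compact tree $\cT$ with root $(0,2)$ and marked leaf $o=(0,0)$. Let $\cT_a$ be the closed subtree below $a$. Define $\Pi_n:\R^2\to\cT$ by
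\[
\Pi_n(x)=\big(j,\ \min\{2,\Lambda^{-1}\ln(1+d(x))\}\big),
\]
where $x_j$ is a center nearest to $x$.

Let $\mu$, $\nu$ and $\vartheta$ be the weak limits of the images under $\Pi_n$ of $\frac1{4\pi}F\,dx$, $U\,dx$ and $D\,dx$. By Lemma \ref{tail}, they are supported in $\{t\le1\}$. We have $\mu(\cT)=m$, and
\begin{equation}\label{meas}
\nu=4\pi(\mu_1+\mu_2)+2\vartheta,\qquad 4\pi\mu_i\ge-8\vartheta,\qquad 2\pi|\mu_i|\le\nu .
\end{equation}
By \eqref{sel}, $D\le C(1+d)^{-4}$. So $\vartheta$ is concentrated on the leaves, and $\mu\ge0$ away from them. For $a\in\cT$ put
\[
\sigma(a)=\one+N_a-K\mu(\cT_a),
\]
where $N_a=N$ on the trunk and $N_a=0$ elsewhere.

Call $a=(j,t)$ \emph{regular} if $0<t<2$, $t\notin\{d_{jk}\}_k$ and $\nu(\{a\})=0$. For such a point let $r=R^t$ and $B=B_r(x_j)$. For fixed $M$, the map $\Pi_n$ sends the annulus $A_M=\{r/M<|x-x_j|<Mr\}$ into arbitrarily small neighborhoods of $a$. Hence $\int_{A_M}U\to0$, and Lemma \ref{means}(i) gives
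\begin{equation}\label{neck}
r^2\sup_{A_M}U\to0\quad\text{for every }M.
\end{equation}
Moreover, $\int_BF\to4\pi\mu(\cT_a)$ and $\int_BD\to\vartheta(\cT_a)$. For large $n$, the disc $B$ contains all vortex points if $a$ is on the trunk, and none otherwise.

\emph{Step 3. The limit potential.} With $\bar v$ as in Lemma \ref{means}, let
\[
H_j^n(t)=\Lambda^{-1}\bar v(x_j,R^t)+2t\one,\qquad 0\le t\le2 .
\]
By Lemma \ref{means}(ii), these functions are uniformly Lipschitz and bounded above by $o(1)$. Also $H^n_j(t)-H^n_k(t)\to0$ for $t>d_{jk}$. If $\Pi_n(x)=(j,t)$ with $t<2$, then \eqref{sel} and Lemma \ref{means}(iii), with $r=1+d(x)$, give
\begin{equation}\label{supp}
e^{v_i(x)}\le C(1+d(x))^{-2}R^{H^n_{j,i}(t)} .
\end{equation}
The integral of $(1+d)^{-2}$ over $\{d<R^2\}$ is $O(\Lambda)$.

If some $H^n_{j,i}$ were unbounded below, then $H^n_{k,i}\to-\infty$ uniformly for all $k$. By \eqref{supp} and Lemma \ref{tail}, $\int e^{v_i}\to0$, which contradicts $m_i>0$. Thus the $H_j^n$ converge uniformly to a function $H\le0$ on $\cT$. By Lemma \ref{means}(ii) and Step 2, $H'=2\sigma$ almost everywhere. By \eqref{supp},
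\begin{equation}\label{slack}
\operatorname{supp}\mu_i\subset\{H_i=0\}.
\end{equation}

\emph{Step 4. The Pohozaev identity.} Apply \eqref{P} to the disc $B$ of a regular point $a$, choosing $j=0$ if $a$ is on the trunk. The remainder $\mathcal R_B$ tends to zero. Indeed, in its double integral the kernel is at most $1/(M-1)$ unless both points lie in $A_M$. The remaining part and the boundary term tend to zero by \eqref{neck}.

Off the trunk, $(x-x_j)\cdot\nabla h\to0$ uniformly in $B$. On the trunk, $x\cdot\nabla h=2N+E$ with $E$ as in \eqref{E}. There $\int_BF\cdot E=\int_{\R^2}F\cdot E+o(1)$, and the last integral is bounded and does not depend on $a$. We conclude that, for some constant $\kappa^0$,
\begin{equation}\label{kap}
Q(\sigma(a))-Q(\one)=\frac{\vartheta(\cT_a)}{2\pi}+
\begin{cases}\kappa^0&\text{on the trunk},\\0&\text{elsewhere}.\end{cases}
\end{equation}
Taking limits from above extends \eqref{kap} to every point of $\cT$.

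\emph{Step 5. The support of $\mu$ is finite.} On an open edge of $\cT$ we have $H''=-2K\mu$ and $\mu\ge0$, and $Q(\sigma)$ is constant by \eqref{kap}. Since $H_1+H_2$ is concave and $H\le0$, the set $\{H=0\}$ is an interval, possibly empty or a point. In its interior $\mu=0$.

Let $J$ be one of the at most two complementary intervals. Near each point of $J$ one component of $H$ is negative, say $H_2$. There $\mu_2=0$ by \eqref{slack}, so $H_1$ is concave. Then $\mu_1$ can charge only the endpoints of the interval $\{H_1=0\}$. So $\mu$ consists of isolated atoms in $J$, each in a single component.

At an atom of $\mu_i$, the vector $\sigma$ jumps by a positive multiple of $-Ke_i$, and $Q(\sigma)$ is preserved. So the jump is the reflection $\sigma\mapsto\sigma-\sigma_iKe_i$, and it strictly decreases $\one\cdot\sigma$. These two reflections generate the Weyl group, which has order six. Hence $J$ contains at most five atoms, and the edge contains at most twelve.

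\emph{Step 6. The skeleton.} Take as vertices the leaves, the branch points, the atoms of $\mu$ and the root. Put $H_a=H(a)$ and $\mu_a=\mu(\{a\})$. Then (S1) and (S2) follow from Step 3, and (S3) follows from \eqref{kap}. At a leaf $a\ne o$ we have $\vartheta(\{a\})=2\pi\kappa_a$. So \eqref{meas} gives the first part of (S4).

For each $\theta>0$, the sets $\Pi_n(\{|x|\ge R^\theta\})$ stay away from $o$. Since $\int_{|x|>R}U=\e_1$, we get $\nu(\cT\setminus\{o\})\geq\e_1$. If $\mu$ vanished off $o$, then $\kappa_a=0$ at all other leaves. By \eqref{meas}, $\nu$ would vanish off $o$ as well. This proves the second part of (S4).

It remains to count the vertices. By \eqref{meas} and \eqref{kap},
\[
\nu(\cT\setminus\{o\})=4\pi\langle\one,\sigma_o-\sigma_*\rangle+4\pi\big(Q(\sigma_*)-Q(\sigma_o)\big),\qquad Q(\sigma_o)\le Q(\sigma_*).
\]
This is at most an absolute constant times $|\beta|^2$. The discs of the centers with $d_{0j}>0$ are disjoint and lie in $\{|x|\ge|x_j|/2\}$. So each of them contributes $\e_0$ to $\nu(\cT\setminus\{o\})$. This bounds the number of leaves, and Step 5 then bounds the number of vertices by $C_0|\beta|^2$.

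If $v_1\equiv v_2$, then $F_1=F_2\ge0$, which gives the last assertion of (i). \hfill$\square$

\subsection{Proof of Theorem \ref{comp}(ii)}
Let $\sigma(r)=\one+\frac12rv'(r)$ and $A_i=\frac12r^2e^{v_i}$. Both are uniformly bounded, by Lemma \ref{means}(ii). For $\sigma\in\R^2$ put
\[
y(\sigma)=\tfrac13(2\sigma_1+\sigma_2,\ \sigma_2-\sigma_1,\ -\sigma_1-2\sigma_2).
\]
Then $y_1+y_2+y_3=0$, $\sigma_1=y_1-y_2$ and $\sigma_2=y_2-y_3$. Let a dot denote $r\,d/dr$. Along a solution,
\[
\dot y_1=-\tfrac12r^2F_1,\qquad \dot y_3=\tfrac12r^2F_2,\qquad \dot A_i=2\sigma_iA_i,\qquad \tfrac12r^2F_i=A_i+O(r^{-2}).
\]
Consider the two first integrals of the radial Toda system,
\[
J_2=y_1^2+y_2^2+y_3^2+A_1+A_2,\qquad J_3=y_1y_2y_3-\tfrac12(A_1y_3+A_2y_1).
\]
Differentiation gives $\dot J_k=O(r^{-2})$. Hence $J_k(r)=J_k(\infty)+O(r^{-2})$, uniformly in $n$.

Since $F$ is bounded in $L^1\cap L^\infty$, the gradient of $v-h$ is bounded. So each $v_i^n-h^n_i$ converges locally uniformly, either to a function or to $-\infty$. Then $\sigma^n$ and $A_i^n$ converge locally uniformly, and we call the limits $\sigma$ and $A_i$. We have $\int_0^\infty A_i\,dr/r<\infty$ and $|\dot A_i|\le CA_i$. Therefore $A_i\to0$ as $r\to\infty$, and $\sigma$ has a limit $\sigma^0$. Let $n\to\infty$ and then $r\to\infty$ in $J_2$ and $J_3$. It follows that $3y(\sigma^0)$ is a permutation of
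\begin{equation}\label{perm}
3y(\one-\beta)=(3-2\beta_1-\beta_2,\ \ \beta_1-\beta_2,\ \ \beta_1+2\beta_2-3).
\end{equation}

If $v^n_2\to-\infty$, then $y_3$ is constant in the limit, so $3y_3(\sigma^0)=-(N_1+2N_2+3)$. For $\beta\in S_N$, the first entry of \eqref{perm} is smaller than this number and the other two are larger. So this case does not occur. By symmetry, neither does $v_1^n\to-\infty$.

Thus $A_i>0$, and integrability of $A_i$ forces $\sigma^0\le0$. Now $y(\sigma^0)$ and $y(\one-\beta)$ are both nondecreasing triples, so $\sigma^0=\one-\beta$. This means that $\lim_{r\to\infty}\lim_n\int_{|x|>r}F=0$. Since $U=F_1+F_2+2D$ and $D\le C|x|^{-4}$, the same holds for $U$. Hence $R$ is bounded. \hfill$\square$

\section{Basic estimates}

Here $v$ solves \eqref{cs}--\eqref{inf}, and the vortex points lie in $B_{R_0}$, where $R_0\ge1$. The constants are uniform for $N$ bounded and $\beta$ in a compact subset of $(1+\delta,\infty)^2$. For a disc $B$ put $m_B=\frac1{4\pi}\int_BF$, and let the vector $N_B$ count the vortex points in $B$. We have
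\begin{equation}\label{E}
x\cdot\nabla h=2N+E,\qquad |E(x)|\le C\sum_z|x-z|^{-1},
\end{equation}
where $z$ runs over the nonzero vortex points.

\begin{lemma}\label{poho}
We have $v\le0$, $|F_i|\le2e^{v_i}$ and $\int_{\R^2}U\le C$. For every disc $B=B_r(\xi)$,
\begin{equation}\label{P}
m_B\cdot Km_B-2\,\one\cdot m_B=\frac1{2\pi}\int_BD+\frac1{4\pi}\int_BF\cdot\big((x-\xi)\cdot\nabla h\big)+\mathcal R_B,
\end{equation}
where
\[
|\mathcal R_B|\le Cr\int_{\partial B}U+C\int_B\int_{\R^2\setminus B}\frac{|x-\xi|}{|x-y|}\,U(x)U(y)\,dy\,dx .
\]
\end{lemma}

\begin{proof}
Suppose that $\max\{v_1,v_2\}$ has a positive maximum, attained by $v_1$, say. At that point put $a=e^{v_1}>1$ and $b=e^{v_2}\le a$. The expression $2F_1-F_2$ is convex in $b$. It equals $2a(1-2a)$ at $b=0$ and $a(1-a)$ at $b=a$. So it is negative, and $\Delta v_1>0$ at a maximum, which is impossible. Thus $v\le0$, and $|F_i|\le2e^{v_i}$ follows.

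The function $P=U-D=F_1+F_2+D$ satisfies $\partial P/\partial v_i=F_i$. Hence
\[
r\int_{\partial B}P-2\int_BP=\int_BF\cdot\big((x-\xi)\cdot\nabla v\big).
\]
Insert $\nabla v=\nabla h-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}KF(y)\,dy$. By symmetry in $x$ and $y$, the part with $y\in B$ contributes $-4\pi\,m_B\cdot Km_B$. This proves \eqref{P}.

Take $\xi=0$ and let $r\to\infty$. Then $\mathcal R_B\to0$ by \eqref{inf}. Since $U=F_1+F_2+2D$, we obtain $\int U\le C+2\int U|E|$. The function $E$ is locally integrable, $|E|\le\frac14$ outside a fixed disc, and $U\le2$. Therefore $\int U\le C$.
\end{proof}

\begin{lemma}\label{means}
Let $\bar v(\xi,r)$ be the mean of $v$ on the boundary of $B=B_r(\xi)$.

(i) There are absolute constants $\e_0,C>0$ such that $\int_BU\le\e_0$ implies $U(\xi)\le Cr^{-2}\int_BU$. If $N$ is not integral, we require $0\notin\overline B$.

(ii) We have $r\partial_r\bar v=2(N_B-Km_B)=O(1)$ and $\bar v_i(\xi,r)+2\ln r\le C$. If $|\xi-\xi'|\le r$, then $|\bar v(\xi,r)-\bar v(\xi',r)|\le C$.

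(iii) If $|x-\xi|\le r$ and $U\le C_1r^{-2}$ in $B_{r/2}(x)$, then $v_i(x)\le\bar v_i(\xi,r)+C(1+C_1)$.
\end{lemma}

\begin{proof}
(i) The function $U$ is smooth in $B$. It satisfies $\Delta U\ge-CU^2$, because $\Delta e^{v_i}\ge e^{v_i}\Delta v_i$ away from the vortex points. The assertion is the mean value inequality for nonnegative functions with this property; see \cite[Lemma 4.3.2]{MS}.

(ii) The mean $\bar v(\xi,r)$ is obtained from \eqref{green} by replacing each $\ln|x-y|$ with $\ln\max\{r,|y-\xi|\}$, including those in $h$. This gives the first and last assertions. For the second, Jensen's inequality gives $\int_r^{2r}e^{\bar v_i(\xi,s)}s\,ds\le C$, and $\bar v(\xi,s)-\bar v(\xi,r)=O(1)$ for $r\le s\le2r$.

(iii) For all $y$,
\[
-\ln3-\ln^+\frac r{2|x-y|}\le\ln|x-y|-\ln\max\{r,|y-\xi|\}\le\ln2 .
\]
The upper bound controls the terms of $h$. The two bounds together control $KGF$, since $\int U\le C$ and $\int U(y)\ln^+\frac r{2|x-y|}\,dy\le CC_1$.
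\end{proof}

\begin{lemma}\label{tail}
Fix a sufficiently small $\e_1\in(0,\e_0)$. Let $R=R(v)$ be the least number $R\ge R_0$ with $\int_{|x|>R}U\le\e_1$. Then
\[
U(x)\le C|x|^{-2}(R/|x|)^{2\delta}\quad\text{for }|x|\ge4R.
\]
If $R(v^n)$ is bounded, then \eqref{tight} holds.
\end{lemma}

\begin{proof}
For $r\ge R$, Lemma \ref{means}(ii) gives
\[
r\partial_r\bar v_i(0,r)\le-2\beta_i+C\e_1\le-2-2\delta,\qquad \bar v_i(0,R)\le C-2\ln R .
\]
By Lemma \ref{means}(i), $U\le C|x|^{-2}$ for $|x|\ge2R$. So Lemma \ref{means}(iii) gives $v_i(x)\le\bar v_i(0,|x|)+C$ for $|x|\ge4R$. This proves the decay estimate.

If $R$ is bounded, then $U\le C(1+|x|)^{-2-2\delta}$. By \eqref{green} and \eqref{G},
\[
v=h+c-2(N+\beta)\ln^+|x|+O(1).
\]
Since $v\le0$ on $|x|=2R_0$, we get $c_i\le C$. Finally, $4\pi m_i\le2\int e^{v_i}\le Ce^{c_i}$ gives $c_i\ge-C$.
\end{proof}

\end{document}
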